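\documentclass[preprint,12pt]{elsarticle}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[unicode]{hyperref}

\newcommand{\set}{\mathsf{Set}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\Eff}{\mathsf{Eff}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\loc}{\mathsf{L}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\all}{\mathsf{all}}
\newcommand{\some}{\mathsf{ex}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
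\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{frontmatter}
\title{A Converse to Barr's Theorem\\ via the Characteristic Algebra of a Tripos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The toposes that are bounded over the topos of a $\set$-based tripos include all Grothendieck toposes and the toposes of intuitionistic and classical realizability. We prove that such a topos is covered by a topos satisfying the axiom of choice if and only if it is a filter quotient of a Grothendieck topos. The obstruction is Krivine's characteristic Boolean algebra. Using the Erd\H{o}s--Rado theorem, we show that this algebra depends only on the topos, and that it descends along every geometric morphism to an arbitrary elementary topos. In particular, a tripos validates the axiom of choice, or even Blass's axiom of small violations of choice, only if it is a filter quotient of a forcing tripos. Moreover, no realizability topos over a non-trivial partial combinatory algebra is defined over a Boolean topos.
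\end{abstract}
\end{frontmatter}

\tableofcontents

\section{Introduction}

Sheaves and realizability are the two main sources of models in topos theory. Hyland, Johnstone and Pitts~\cite{HJP} showed that a single construction, sending a tripos $P$ to a topos $\sT_P$, produces both localic and realizability toposes. Streicher~\cite{Str13} added Krivine's classical realizability to the list. Recently Maietti and Trotta~\cite{MT} carried the analogy further: for every $\set$-based tripos $P$, they exhibit $\sT_P$ as a topos of sheaves inside an abstract presheaf topos, obtained from the existential completion of $P$.

How far does the analogy go? The usual answer is that realizability toposes are not Grothendieck toposes. This answer is weak, because it depends on the base $\set$. A non-principal ultrapower of $\set$ over $\mathbb N$ is not a Grothendieck topos either, although from the inside it looks just like $\set$. Could $\sT_P$ be a topos of sheaves over some other universe of sets, or at least be indistinguishable from one? Is there any structure in the \emph{category} $\sT_P$, as opposed to the tripos $P$, which records that it came from realizability?

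\paragraph{The Grothendieck landscape}
Two basic facts hold for every Grothendieck topos $\mG$. First, the constant sheaf functor $\set\to\mG$ is determined by $\mG$, and it is preserved by all inverse image functors. Second, by Barr's theorem~\cite{Barr}, there is a geometric surjection onto $\mG$ from a topos satisfying the axiom of choice. We call such a surjection a \emph{Barr cover}.

\paragraph{Our aim}
We answer the questions above by finding out what becomes of these two facts in the presence of realizability. We call a topos \emph{tripos-bounded} if it has a bounded geometric morphism to $\sT_P$ for some $\set$-based tripos $P$. This class contains every $\sT_P$ and every Grothendieck topos. We show that the first fact survives on finite sets, while the second holds only for Grothendieck toposes and their filter quotients.

\paragraph{The characteristic algebra of a topos (Sections~\ref{sec:pres}--\ref{sec:char})}
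Let $\Delta_P\colon\set\to\sT_P$ be the constant objects functor. The object $\Delta_P(2)$ is an internal Boolean algebra. It is $1+1$ for a localic tripos and $\nabla 2$ for a realizability tripos. In classical realizability it is Krivine's \emph{characteristic Boolean algebra} $\gimel 2$~\cite{Kri12}. Its definition refers to the tripos, but our first main result shows that it is intrinsic and cannot be removed by a change of base.

\begin{thmA}
Let $g\colon\mE\to\sT_P$ be a bounded geometric morphism.
\begin{enumerate}
\item Up to canonical isomorphism, the Boolean algebra $\B_{\mE}=g^*\Delta_P(2)$ depends only on the category $\mE$.
\item Let $f\colon\mE\to\mS$ be a geometric morphism to an arbitrary elementary topos. Then $f$ is bounded, and $\B_{\mE}$ is the inverse image of a Boolean algebra in $\mS$. If $\mS$ is tripos-bounded, then $\B_{\mE}\cong f^*\B_{\mS}$.
\end{enumerate}
\end{thmA}

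The closest earlier result is Johnstone's theorem~\cite{Joh13} that geometric morphisms between realizability toposes over partial combinatory algebras commute with $\nabla$. There $\nabla$ is intrinsic from the start, being the inclusion of the $\neg\neg$-sheaves. This description is not available for general triposes, and in a Boolean topos every object is a $\neg\neg$-sheaf. We use a partition argument instead.

\paragraph{A converse to Barr's theorem (Section~\ref{sec:barr})}
Our second main result identifies $\B_{\mE}$ as the exact obstruction to Barr's theorem.

\begin{thmB}
For a tripos-bounded topos $\mE$, the following are equivalent:
\begin{enumerate}
\item $\B_{\mE}$ is the two-element Boolean algebra $1+1$;
\item $\mE$ is a filter quotient of a Grothendieck topos;
\item $\mE$ has a Barr cover;
\item there is a bounded surjection onto $\mE$ from a Boolean topos satisfying small violations of choice.
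\end{enumerate}
When $\mE=\sT_P$, they hold exactly when $P$ is a filter quotient of a localic tripos.
\end{thmB}

That a trivial characteristic algebra leads to forcing goes back to Krivine (see~\cite[Sec.~3]{Str17}) and Miquel~\cite[Thm.~4.13]{Miq}, whose criteria are conditions on the realizers. The new implication is from~(4) to~(1). It turns their criterion into a property of the bare category, and even a first-order one.

\paragraph{Consequences for realizability (Section~\ref{sec:app})}
Let $P$ be any $\set$-based tripos other than a filter quotient of a localic one. Then the internal axiom of choice does not hold in $\sT_P$, and it cannot be restored by passing to a bounded cover. The topos $\sT_P$ has no geometric morphism to the sets of any model of ZFC, and it is not elementarily equivalent to any Grothendieck topos. For comparison, Streicher~\cite{Str17} proved that one particular classical realizability topos is not a Grothendieck topos.

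\paragraph{Notation}
We work in ZFC. Toposes are elementary, and \emph{lex} means finite limit preserving. A natural number $n$ is identified with the ordered set $\{0,\dots,n-1\}$.

\paragraph{Outline of the paper}
Section~\ref{sec:prelim} collects the background. Section~\ref{sec:pres} isolates two properties shared by constant sheaves and constant objects. Section~\ref{sec:comp} contains the partition argument, from which Theorem~A is derived in Section~\ref{sec:char}. Theorem~B is proved in Section~\ref{sec:barr} and applied in Section~\ref{sec:app}. Section~\ref{sec:concl} discusses the scope of the results.

\section{Preliminaries on triposes and toposes}\label{sec:prelim}

We refer to~\cite{HJP,vO} for triposes and to~\cite{Ele} for toposes.

\subsection{Triposes and constant objects}

A \emph{tripos} will always be a $\set$-based tripos in the original sense of~\cite{HJP}, so it has a generic predicate. These are the full triposes over $\set$ of~\cite{MT}. We use the following standard facts~\cite{HJP,Pitts}, \cite[Ch.~2]{vO}.

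\begin{fact}\label{fact:tripos}
Let $P$ be a tripos.
\begin{enumerate}
\item The constant objects functor $\Delta_P\colon\set\to\sT_P$ is lex, there is a natural isomorphism $P(I)\cong\Sub(\Delta_PI)$, and every object of $\sT_P$ is a subquotient of some $\Delta_PI$.
\item There are a set $\Sigma$ and a subobject $T\le\Delta_P\Sigma$ such that every subobject of $\Delta_PI$ is the pullback of $T$ along $\Delta_Pu$ for some $u\colon I\to\Sigma$.
\item Every subtopos of $\sT_P$ is equivalent to $\sT_Q$ for some tripos $Q$.
\end{enumerate}
\end{fact}

In particular $\sT_P$ is locally small. Also $\Delta_P\emptyset$ has only one subobject, so it is initial.

Let $F\colon\set\to\mE$ be any lex functor to a topos. Each $i\in I$ gives a global element of $FI$, again written $i$ and called a \emph{standard point}. For $J\subseteq I$ we regard $FJ$ as a subobject of $FI$. In the internal language of $\mE$ we denote the image under $F$ of a function or relation by the same symbol.

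Since surjections of sets split, $F$ preserves them. Hence every regular sequent that is true of some sets, functions and relations is internally true of their images. This applies in particular to Horn sentences. For instance, $F2$ is a Boolean algebra.

\subsection{Bounded morphisms and filter quotients}

A geometric morphism $f\colon\mE\to\mS$ is \emph{bounded}, with bound $Z$, if every object of $\mE$ is a subquotient of $Z\times f^*Y$ for some $Y$. It is \emph{localic} if $1$ is a bound. These conditions say that $\mE$ is the topos of sheaves on an internal site of $\mS$, respectively on an internal frame~\cite[B3.3, C1.6, C2.4]{Ele}.

\begin{definition}
A topos is \textbf{tripos-bounded} if it has a bounded geometric morphism to $\sT_P$ for some tripos $P$.
\end{definition}

Let $\Phi$ be a filter of subterminal objects of a topos $\mG$. The \emph{filter quotient} $\mG/\Phi$ has the same objects as $\mG$, and its hom-sets are $\operatorname{colim}_{p\in\Phi}\mG(p\times X,Y)$. Equivalently, it is the filtered colimit of the slices $\mG/p$ along the pullback functors, which are logical.

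\begin{definition}
Let $\Phi$ be a filter in a frame $\loc$. The \textbf{filter quotient} $\loc^{(-)}/\Phi$ of the localic tripos assigns to a set $I$ the poset reflection of $\loc^I$ under the preorder
\[
\alpha\le\beta\quad\text{iff}\quad\text{there is $p\in\Phi$ with $p\wedge\alpha(i)\le\beta(i)$ for all $i\in I$.}
\]
\end{definition}

\begin{lemma}\label{lem:germs}
\leavevmode
\begin{enumerate}
\item The topos of the tripos $\loc^{(-)}/\Phi$ is $\Sh(\loc)/\Phi$.
\item A topos bounded over a filter quotient of a Grothendieck topos is itself a filter quotient of a Grothendieck topos.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) An object, an arrow or an equation in the topos of a tripos involves finitely many predicates and entailments. Hence the topos of $\loc^{(-)}/\Phi$ is the filtered colimit of the toposes of the localic triposes $({\downarrow}p)^{(-)}$ for $p\in\Phi$. These are the slices $\Sh(\loc)/p$.

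(2) Let $\mE$ be the topos of sheaves on an internal site of $\mG/\Phi$. An internal site consists of finitely many objects and arrows satisfying finitely many formulas of the internal language. So it comes from an internal site in some slice $\mG/p_0$ with $p_0\in\Phi$. Let $\pi\colon\mG'\to\mG/p_0$ be the topos of sheaves on the latter site; it is a Grothendieck topos. Internal sheaves and their morphisms are finite data of the same kind. Therefore $\mE$ is the filtered colimit of the toposes $\mG'/\pi^*p$, for $p\le p_0$ in $\Phi$.
\end{proof}

\subsection{Choice principles}

A topos satisfies AC if all its epimorphisms split. It satisfies IAC if the axiom of choice holds in its internal language. The next principle is a topos-theoretic form of the axiom of \emph{small violations of choice} of Blass~\cite{Blass}.

\begin{definition}
A topos satisfies \textbf{SVC} if it is Boolean and there is an object $W$ such that, for every object $X$, the following holds internally: there is a family $(X_w,<_w)_{w\in W}$ of well-ordered subsets of $X$ whose union is $X$.
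\end{definition}

AC implies IAC. By the theorems of Diaconescu and Zermelo, IAC implies SVC with $W=1$. We shall use two covering theorems.

\begin{fact}\label{fact:covers}
\leavevmode
\begin{enumerate}
\item Every Grothendieck topos receives a surjection from the topos of sheaves on a complete Boolean algebra, and such toposes satisfy {\rm AC}~\cite{Barr}.
\item Every topos $\mE$ receives a localic surjection from a Boolean topos, which can be taken to be a subtopos of $\mE/\Omega$~\cite[A4.5]{Ele}.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:AC}
\leavevmode
\begin{enumerate}
\item If $\mC$ satisfies {\rm AC}, then every geometric morphism $q\colon\mC\to\mE$ is localic.
\item Filter quotients of toposes satisfying {\rm AC} satisfy {\rm AC}.
\item Every filter quotient of a Grothendieck topos has a Barr cover.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Given $X$, let $A$ be the image of the counit $q^*q_*(X+1)\to X+1$. It contains all global elements of $X+1$. The object $X\setminus A$ has a section over its support, and this section extends to a global element of $X+1$. So the support is $0$, and $X\le A$.

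(2) An epimorphism of $\mC/\Phi$ is represented by an epimorphism of some slice $\mC/p$, where it splits.

(3) Let $q\colon\mC\to\mG$ be a Barr cover and let $\Psi$ be the filter generated by $q^*\Phi$. The bijections $\mC(q^*p\times q^*X,Y)\cong\mG(p\times X,q_*Y)$ show that $q$ induces a geometric morphism $\mC/\Psi\to\mG/\Phi$. Its inverse image is faithful because $q^*$ is. Now apply~(2).
\end{proof}

\section{Abstracting constant sheaves}\label{sec:pres}

In a Grothendieck topos, a morphism from a constant sheaf $\Delta I$ to a fixed object $Y$ can distinguish only boundedly many elements of $I$, since $Y$ has only a set of global elements. A generic predicate has the same effect, although $\Delta_PI$ need not be a coproduct. This section takes that property as an axiom.

\begin{definition}\label{def:pres}
A \textbf{presentation} of a locally small topos $\mE$, with \textbf{bound} $Z$, is a lex functor $F\colon\set\to\mE$ such that:
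\begin{enumerate}[label=(P\arabic*)]
\item every object of $\mE$ is a subquotient of $Z\times FI$ for some set $I$;
\item for every object $Y$ there is an infinite cardinal $\kappa_Y$ such that every morphism $g\colon FI\to Y$ factors through $Fu$, for some surjection $u\colon I\to K$ with $|K|\le\kappa_Y$.
\end{enumerate}
We call $u$ a \textbf{colouring} for $g$.
\end{definition}

A subobject $R\le Y\times FI$ transposes to a morphism $FI\to\Omega^Y$. Hence $R$ is the pullback along $Y\times Fu$ of a subobject of $Y\times FK$, with $|K|\le\kappa_{\Omega^Y}$. In this case too we call $u$ a colouring for $R$.

\begin{lemma}\label{lem:pres}
\leavevmode
\begin{enumerate}
\item For every tripos $P$, the functor $\Delta_P$ is a presentation of $\sT_P$ with bound $1$.
\item If $F$ is a presentation of $\mS$ and $f\colon\mE\to\mS$ is bounded, then $f^*F$ is a presentation of $\mE$.
\end{enumerate}
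In particular, every tripos-bounded topos has a presentation.
\end{lemma}
\begin{proof}
(1) Write $F=\Delta_P$. Only (P2) needs proof. Given $Y$, fix a subobject $D\le FM$ and an epimorphism $e\colon D\to Y$. For $g\colon FI\to Y$, the subobject
\[
\{(x,d)\mid d\in D\text{ and }e(d)=g(x)\}\le F(I\times M)
\]
is the pullback of $T$ along $Fv$ for some $v\colon I\times M\to\Sigma$. Let $u\colon I\to K\subseteq\Sigma^M$ be the transpose of $v$, with $K$ its image. Internally $u(x)=u(x')$ implies $g(x)=g(x')$. So $g$ factors through the epimorphism $Fu$.

(2) The topos $\mE$ is locally small because $\mE(X,Y)\cong\mS(1,f_*(Y^X))$. If $Z$ is a bound for $F$ and $Z'$ is a bound for $f$, then (P1) holds with $Z'\times f^*Z$. By adjunction, (P2) holds with $\kappa_Y=\kappa_{f_*Y}$.
\end{proof}

For the rest of this section and throughout the next, $F$ is a presentation of $\mE$ with bound $Z$. The standard points need not cover $FI$, but a pigeonhole principle makes up for this.

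\begin{lemma}\label{lem:pigeon}
Suppose that a subobject $A\le FI$ contains the standard point $i$ for every $i$ in a subset $J\subseteq I$. Then $J$ is a union of at most $\kappa_\Omega$ sets $C$ with $FC\le A$.
\end{lemma}
\begin{proof}
Let $u$ be a colouring for the characteristic map $\chi$ of $A$, and let $C=J\cap u^{-1}(k)$ be non-empty. On $FC$ the map $\chi$ factors through $F\{k\}=1$. Its value is true, as we see at any standard point of $FC$.
\end{proof}

\begin{proposition}\label{prop:bounded}
Every geometric morphism $f\colon\mE\to\mS$ is bounded, with bound $Z$. In particular, every geometric morphism from $\sT_P$ to any topos is localic.
\end{proposition}
\begin{proof}
Given $I$, take a regular cardinal $\kappa$ greater than $|I|$ and $\kappa_\Omega$. The image of the counit $f^*f_*F\kappa\to F\kappa$ contains all global elements. By Lemma~\ref{lem:pigeon} it contains $FC$ for some $C$ of cardinality $\kappa$. As $FI$ embeds in $FC$, it is a subquotient of $f^*f_*F\kappa$. Now use (P1).
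\end{proof}

The next lemma is a weak form of the universal property of a coproduct. What matters is that the cardinal $\lambda$ does not depend on $X$.

\begin{lemma}\label{lem:extend}
There is a cardinal $\lambda$ with the following property. For every object $X$ and every family $(x_i)_{i\in I}$ of global elements of $X$, the set $I$ is a union of at most $\lambda$ sets $J$, each admitting a morphism $FJ\to X$ that sends every standard point $i$ to $x_i$.
\end{lemma}
\begin{proof}
Fix a set $K$ of cardinality $\kappa_{\Omega^Z}$. Choose a subobject $D\le Z\times FM$ and an epimorphism $e\colon D\to X$. Each fibre $D_i=e^{-1}(x_i)$ is well supported, that is, $D_i\to1$ is epic.

By (P2) there are a surjection $u_i\colon M\to K_i\subseteq K$ and a subobject $V_i\le Z\times FK_i$ whose pullback along $Z\times Fu_i$ is $D_i$. Then $V_i$ is well supported. Choose a section $s_i$ of $u_i$. The morphism $Z\times Fs_i$ maps $V_i$ into $D_i$.

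The pairs $(K_i,V_i)$ range over a set that does not depend on $X$ or $I$. After partitioning $I$ accordingly, we may assume that they are all equal to one pair $(K',V)$. Define $s\colon I\times K'\to M$ by $s(i,k)=s_i(k)$. Let $A\le FI$ consist of those $x$ such that, for all $(z,k)$ and $(z',k')$ in $V$,
\[
(z,s(x,k))\in D,\qquad (z',s(x,k'))\in D,\qquad e(z,s(x,k))=e(z',s(x,k')).
\]
All standard points lie in $A$. By Lemma~\ref{lem:pigeon}, $I$ is a union of at most $\kappa_\Omega$ sets $J$ with $FJ\le A$. For such a set $J$, the morphism
\[
FJ\times V\to X,\qquad (x,z,k)\mapsto e(z,s(x,k)),
\]
does not depend on $(z,k)$. As $V$ is well supported, it descends to a morphism $FJ\to X$. This morphism sends $i$ to $x_i$.
\end{proof}

Counting arguments in the spirit of Lemma~\ref{lem:pigeon} are used by Johnstone~\cite{Joh13} for partial combinatory algebras. The choice of the sections $s_i$ is a version of Krivine's device of witnessing a quantifier by a family indexed by the set of stacks~\cite{Kri12,Kri21}.

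\section{A comparison theorem for presentations}\label{sec:comp}

The constant sheaf functor of a Grothendieck topos has a natural transformation to every lex functor out of $\set$. We now prove that a presentation has a canonical comparison map to every such functor at the set $2$.

We use the Erd\H{o}s--Rado theorem~\cite{ER} in the following form. For every infinite cardinal $\mu$ and every finite $n$ there is a cardinal $\nu$ such that every colouring of the $n$-element subsets of $\nu$ with at most $\mu$ colours has a homogeneous set of cardinality $\mu^+$. Consequently, if finitely many colourings have arities and numbers of colours bounded in advance, then a large enough set contains a set of any prescribed size that is homogeneous for all of them.

\begin{definition}
Let $H\colon\set\to\mE$ be lex and let $\kappa>\kappa_\Omega$ be a regular cardinal. A morphism $\varphi\colon F\kappa\to H\kappa$ is \textbf{homogeneous} if there are morphisms $h_n\colon Fn\to Hn$, for $1\le n\le4$, such that the square
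\[
\begin{tikzcd}
Fn \arrow[r,"h_n"] \arrow[d,"Fa"'] & Hn \arrow[d,"Ha"]\\
F\kappa \arrow[r,"\varphi"'] & H\kappa
\end{tikzcd}
\]
commutes for every strictly increasing $a\colon n\to\kappa$. We call the $h_n$ the \textbf{values} of $\varphi$.
\end{definition}

The case $n=1$ says that $\varphi$ preserves standard points.

\begin{proposition}\label{prop:exist}
For every lex functor $H\colon\set\to\mE$ and every regular $\kappa>\kappa_\Omega$ there is a homogeneous morphism $F\kappa\to H\kappa$.
\end{proposition}
\begin{proof}
Let $I'$ be a regular cardinal greater than the cardinal $\lambda$ of Lemma~\ref{lem:extend}, and large enough for the use of the Erd\H{o}s--Rado theorem below. Applying that lemma to the standard points of $HI'$, we get a subset $I\subseteq I'$ of full cardinality and a morphism $FI\to HI'$. Composing with the image under $H$ of a retraction $I'\to I$, we obtain a morphism $\varphi\colon FI\to HI$ that preserves standard points.

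Let $1\le n\le4$, and let $s\subseteq I$ have $n$ elements.
\begin{itemize}
\item Call $s$ \emph{supported} if $\varphi$ maps $Fs$ into $Hw$ for some $w\subseteq I$ with $|w|\le\kappa$. In that case choose such a set $w_s$.
\item Call $s$ \emph{good} if $\varphi$ maps $Fs$ into $Hs$. In that case the increasing enumeration of $s$ turns the restriction of $\varphi$ into a morphism $h_s\colon Fn\to Hn$.
\end{itemize}
Colour $s$ by recording whether it is supported, whether it is good, and, if it is good, the morphism $h_s$. In addition, colour each subset $t=\{t_0<\dots<t_n\}$ of $I$ by
\[
\{k\le n\mid t\setminus\{t_k\}\text{ is supported and }t_k\in w_{t\setminus\{t_k\}}\}.
\]
Since $\mE$ is locally small, the numbers of colours are bounded independently of $I$. So there is a set $J\subseteq I$ of cardinality $\kappa^{++}$ that is homogeneous for all these colourings. We show in three steps that its $n$-element subsets are good.

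\emph{They are supported.} Choose $A\subseteq J$ of cardinality $\kappa$. The subobject $\varphi^{-1}(HA)$ contains the standard points indexed by $A$. Since $\kappa>\kappa_\Omega$, Lemma~\ref{lem:pigeon} gives an infinite $C\subseteq A$ such that $\varphi$ maps $FC$ into $HA$. The $n$-element subsets of $C$ are therefore supported. By homogeneity, so are those of $J$.

\emph{They satisfy $w_s\cap J\subseteq s$.} Otherwise the common colour of the $(n+1)$-element subsets of $J$ contains some $k$. Let $s'$ consist of the first $k$ elements of $J$, together with $n-k$ elements lying above the first $\kappa^+$ elements of $J$. At least $\kappa^+$ elements $j\in J\setminus s'$ occupy position $k$ in $s'\cup\{j\}$, and all of them belong to $w_{s'}$. This contradicts $|w_{s'}|\le\kappa$.

\emph{They are good.} Take an $n$-element set $s\subseteq C$. Since $H$ preserves intersections, $\varphi$ maps $Fs$ into
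\[
HA\cap Hw_s=H(A\cap w_s)\le Hs.
\]
So $s$ is good. By homogeneity all $n$-element subsets of $J$ are good, and they all give the same morphism $h_n$.

Finally, let $c\colon\kappa\to I$ be strictly increasing with image in $J$, and let $r$ be a retraction of $c$. For strictly increasing $a\colon n\to\kappa$ we have
\[
Hr\circ\varphi\circ Fc\circ Fa=Hr\circ H(ca)\circ h_n=Ha\circ h_n.
\]
Thus $Hr\circ\varphi\circ Fc$ is homogeneous.
\end{proof}

\begin{lemma}\label{lem:unique}
The values of a homogeneous morphism $F\kappa\to H\kappa$ depend only on $F$ and $H$.
\end{lemma}
\begin{proof}
As at the end of the previous proof, a homogeneous morphism on a larger cardinal induces one on a smaller cardinal with the same values. So let $\varphi$ and $\varphi'$ be homogeneous on the same $\kappa$, with values $h_n$ and $h'_n$. Their equalizer contains all standard points. By Lemma~\ref{lem:pigeon} it contains $FC$ for an infinite $C\subseteq\kappa$. For strictly increasing $a\colon n\to\kappa$ with image in $C$ we get $Ha\circ h_n=Ha\circ h'_n$, and $Ha$ is monic.
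\end{proof}

We write $h^F_H\colon F2\to H2$ for the value $h_2$.

\begin{theorem}\label{thm:comparison}
For every lex functor $H\colon\set\to\mE$, the morphism $h^F_H$ is a homomorphism of Boolean algebras. Moreover:
\begin{enumerate}[label=(\alph*)]
\item $h^F_F=\id$;
\item $h^F_{H'}=t_2\circ h^F_H$ for every natural transformation $t\colon H\to H'$ of lex functors;
\item $h^F_{LH}=L(h^F_H)\circ h^F_{LF}$ for every lex functor $L\colon\mE\to\mE$;
\item $h^F_H=h^G_H\circ h^F_G$ for every presentation $G$ of $\mE$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\varphi$ be homogeneous on a regular cardinal $\kappa$ greater than $\kappa_\Omega$ and $\kappa_{H2}$. Choose $q\colon\kappa\to2$ with both fibres unbounded, and let $u$ be a colouring for $g=Hq\circ\varphi$. For $k=0,1$ there is an unbounded set $C_k\subseteq q^{-1}(k)$ on which $u$ is constant.

Let $p\colon4\to2$ be any function. Choose strictly increasing maps $c\colon2\to\kappa$ and $a\colon4\to\kappa$ with $c(k)\in C_k$ and $a(j)\in C_{p(j)}$. Then $qc=\id$, $qa=p$ and $ua=ucp$. Since $g$ factors through $Fu$,
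\[
Hp\circ h_4=g\circ Fa=g\circ Fc\circ Fp=h_2\circ Fp.
\]
Identify $4$ with $2\times2$. Taking for $p$ the two projections gives $h_4=h_2\times h_2$. The equation now says that $h_2$ commutes with every binary operation on $2$. Hence it is a Boolean homomorphism.

The identities follow from Lemma~\ref{lem:unique}, applied on a sufficiently large $\kappa$. For~(a) use the identity of $F\kappa$, and for~(b) use $t_\kappa\circ\varphi$. For~(c), let $\psi\colon F\kappa\to LF\kappa$ be homogeneous with values $k_n$. Then
\[
L\varphi\circ\psi\circ Fa=L\varphi\circ LFa\circ k_n=LHa\circ Lh_n\circ k_n,
\]
so $L\varphi\circ\psi$ is homogeneous with values $Lh_n\circ k_n$. For~(d), compose homogeneous morphisms $F\kappa\to G\kappa\to H\kappa$.
\end{proof}

\section{The characteristic algebra of a topos}\label{sec:char}

Theorem~A now follows formally.

\begin{theorem}\label{thm:invariant}
If $F$ and $G$ are presentations of the same topos, then $h^F_G\colon F2\to G2$ is an isomorphism of Boolean algebras. These isomorphisms are closed under composition.
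\end{theorem}
\begin{proof}
By parts~(a) and~(d) of Theorem~\ref{thm:comparison}, $h^G_F$ is inverse to $h^F_G$. The last assertion is~(d).
\end{proof}

\begin{definition}
The \textbf{characteristic algebra} $\B_{\mE}$ of a tripos-bounded topos $\mE$ is the Boolean algebra $F2$, for any presentation $F$ of $\mE$. It is \textbf{trivial} if the morphism $[0,1]\colon1+1\to\B_{\mE}$ is invertible.
\end{definition}

The morphism $[0,1]$ is always monic, because $\Delta_P\emptyset=0$. So $\B_{\sT_P}$ is trivial exactly when every predicate in $P(2)$ that is true at both points is true.

\begin{theorem}\label{thm:descent}
Let $\mE$ be tripos-bounded and let $f\colon\mE\to\mS$ be a geometric morphism to an arbitrary topos. Then $f$ is bounded, and there is a Boolean algebra $\mathbb D$ in $\mS$ with $f^*\mathbb D\cong\B_{\mE}$. If $\mS$ is tripos-bounded, then $f^*\B_{\mS}\cong\B_{\mE}$.
\end{theorem}
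\begin{proof}
Boundedness is Proposition~\ref{prop:bounded}. If $G$ is a presentation of $\mS$, then $f^*G$ is a presentation of $\mE$ by Lemma~\ref{lem:pres}. This proves the last assertion.

For arbitrary $\mS$, let $F$ be a presentation of $\mE$. Consider the lex comonad $L=f^*f_*$, with counit $\varepsilon$ and comultiplication $\delta$, and put
\[
\alpha=h^F_{LF}\colon F2\to LF2.
\]
Parts~(a), (b) and~(c) of Theorem~\ref{thm:comparison} give
\[
\varepsilon_{F2}\circ\alpha=h^F_F=\id,\qquad
\delta_{F2}\circ\alpha=h^F_{LLF}=L\alpha\circ\alpha .
\]
So $(F2,\alpha)$ is a coalgebra. Since $\alpha$ is a Boolean homomorphism, $(F2,\alpha)$ is a Boolean algebra in the topos $\mE_L$ of coalgebras.

The surjection--inclusion factorization of $f$ has the form $\mE\to\mE_L\to\mS$, where the inverse image of the first factor is the forgetful functor and the second factor $i$ is an inclusion~\cite[A4.2]{Ele}. As $i^*i_*\cong\id$, we may take $\mathbb D=i_*(F2,\alpha)$.
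\end{proof}

\begin{cor}\label{cor:finite}
If $\sT_P\simeq\sT_Q$, then the restrictions of $P$ and $Q$ to finite sets are isomorphic.
\end{cor}
\begin{proof}
For a lex functor $F$, the object $Fn$ is isomorphic, naturally in $n$, to the object of $n$-tuples of pairwise disjoint elements of $F2$ with join $1$. Apply Theorem~\ref{thm:invariant} and Fact~\ref{fact:tripos}(1).
\end{proof}

\begin{cor}\label{cor:decidable}
If a tripos-bounded topos $\mE$ has a geometric morphism to a Boolean topos, then $\B_{\mE}$ has decidable equality.
\end{cor}
\begin{proof}
Inverse image functors preserve decidable objects.
\end{proof}

\begin{remark}\label{rem:sharp}
Frey and Streicher~\cite{FS} observe that the functors $I\mapsto I^n$, for $n\ge1$, give inequivalent hyperdoctrines whose topos is $\set$. These functors satisfy (P1), and their values at $2$ are pairwise non-isomorphic. So (P2), which comes from the generic predicate, cannot be dropped from Theorem~\ref{thm:invariant} or from Proposition~\ref{prop:svc} below.
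\end{remark}

\section{A characterization of toposes with a Barr cover}\label{sec:barr}

This section proves Theorem~B. We first show that choice makes the characteristic algebra trivial, and then describe the triposes for which it is trivial.

\subsection{Choice and the characteristic algebra}

An element $b$ of $F2$ decomposes $FI$ as a product of two factors, one for $b$ and one for $\neg b$. Krivine exploits this decomposition to construct an ultrafilter on $\gimel2$~\cite{Kri14}. Our observation is that choice yields a large matching between the two factors, while (P2) forbids one unless $b$ is $0$ or $1$.

\begin{proposition}\label{prop:svc}
Let $F$ be a presentation of a topos $\mC$ that satisfies {\rm SVC}. Then internally every element of $F2$ is $0$ or $1$.
\end{proposition}
\begin{proof}
Let $Z$ be a bound for $F$ and let $W$ witness SVC. Choose a set $I$ of cardinality greater than $\kappa_{\Omega^{Z\times W}}$, and put $X=FI$. By (P1) there are a subobject $D\le Z\times FJ$ and an epimorphism $e\colon D\to\Omega^{W\times X}$. Consider
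\[
R=\{(z,w,j,x)\mid (z,j)\in D\text{ and }(w,x)\in e(z,j)\}\le Z\times W\times F(J\times I).
\]
It has a colouring $u\colon J\times I\to K$ with $|K|<|I|$. So there are functions $p,q\colon J\to I$ such that
\[
p(j)\ne q(j)\quad\text{and}\quad u(j,p(j))=u(j,q(j))\qquad\text{for all }j\in J.
\]

For $b\in2$ and $x,y\in I$, let $m_b(x,y)$ be $x$ if $b=1$ and $y$ if $b=0$. Write $x\equiv_by$ for the equation $m_b(x,y)=y$; it says that $b=0$ or $x=y$. The following Horn sentences are true in $\set$:
\begin{enumerate}[label=(\roman*)]
\item $\equiv_b$ is an equivalence relation, $m_b(x,y)\equiv_bx$, and $m_b(x,y)\equiv_{\neg b}y$;
\item if $y\equiv_bp(j)$, then $u(j,m_b(q(j),y))=u(j,y)$;
\item if $p(j)\equiv_bq(j)$, then $b=0$.
\end{enumerate}
Hence they hold internally for $b\in F2$, $j\in FJ$ and $x,y\in X$.

We now argue in the internal logic of $\mC$, which is classical. Fix $b\in F2$. Call two elements of $X$ \emph{adjacent} if they are related by $\equiv_b$ or by $\equiv_{\neg b}$. By SVC, $X$ is the union of a family of well-ordered subsets $X_w$. Define $A_w\subseteq X_w$ by recursion: $x$ belongs to $A_w$ if and only if it is adjacent to no earlier element of $A_w$. Then adjacent elements of $A_w$ are equal, and every element of $X$ is adjacent to an element of $A=\bigcup_wA_w$.

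The set $A$ meets every class of $\equiv_b$ or every class of $\equiv_{\neg b}$. Indeed, suppose that it missed the $\equiv_b$-class of $x$ and the $\equiv_{\neg b}$-class of $y$. By~(i), $m_b(x,y)$ would be adjacent to no element of $A$. The situation is symmetric in $b$ and $\neg b$, so it suffices to assume that $A$ meets every class of $\equiv_b$ and to prove that $b=0$.

Choose $(z,j)\in D$ with $e(z,j)=\{(w,x)\mid x\in A_w\}$. Since $u$ is a colouring for $R$,
\begin{equation}\label{eq:invariance}
u(j,y)=u(j,y')\text{ and }y\in A_w\quad\text{imply}\quad y'\in A_w .
\end{equation}
Choose $w$ and $y\in A_w$ with $y\equiv_bp(j)$, and let $y'=m_b(q(j),y)$. By~(ii) and~\eqref{eq:invariance}, $y'$ belongs to $A_w$. By~(i) it is adjacent to $y$, so $y'=y$. Therefore
\[
p(j)\equiv_by=y'\equiv_bq(j),
\]
and $b=0$ by~(iii).
\end{proof}

\subsection{Triposes with trivial characteristic algebra}

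The results of this subsection are essentially known. Lemma~\ref{lem:TI} is the tripos form of the realizability of foundation by a fixed point combinator~\cite{Kri12}. Proposition~\ref{prop:germ} is a variant of Miquel's characterization of forcing triposes~\cite[Sec.~4.5]{Miq}, in which the filter need not be principal. We give direct proofs.

Let $P$ be a tripos, let $F=\Delta_P$, and let $T\le F\Sigma$ be as in Fact~\ref{fact:tripos}. By genericity there are an element $\mathsf t\in\Sigma$ and functions
\[
\sqcap,\Rightarrow\colon\Sigma\times\Sigma\to\Sigma,\qquad \all,\some\colon\mathscr P\Sigma\to\Sigma
\]
such that $T(\mathsf t)$ holds and, internally, for $\sigma,\tau\in F\Sigma$ and $S\in F(\mathscr P\Sigma)$,
\begin{equation}\label{eq:ops}
\begin{aligned}
T(\sigma\sqcap\tau)&\leftrightarrow T(\sigma)\wedge T(\tau), &\quad
T(\all\,S)&\leftrightarrow\forall\sigma\,(\sigma\in S\to T(\sigma)),\\
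T(\sigma\Rightarrow\tau)&\leftrightarrow(T(\sigma)\to T(\tau)), &
T(\some\,S)&\leftrightarrow\exists\sigma\,(\sigma\in S\wedge T(\sigma)).
\end{aligned}
\end{equation}
Here $\sigma\in S$ refers to the image under $F$ of the membership relation.

A subobject $A$ of an object equipped with a relation $<$ is \emph{inductive} if, internally, $\forall y<x\;A(y)$ implies $A(x)$.

\begin{lemma}\label{lem:TI}
For every ordinal $\theta$, the only inductive subobject of $F\theta$ is $F\theta$.
\end{lemma}
\begin{proof}
Let $A(x)\leftrightarrow T(a(x))$ be inductive, where $a\colon\theta\to\Sigma$. Define $c\colon\theta\to\Sigma$ by recursion in $\set$:
\[
c(\beta)=\all\,\{c(\gamma)\Rightarrow a(\gamma)\mid\gamma<\beta\}.
\]
Put $C(x)=T(c(x))$. By~\eqref{eq:ops} and the preservation of regular sequents, internally
\[
C(x)\leftrightarrow\forall y<x\;(C(y)\to A(y)).
\]
Assume $C(x)$. By transitivity of $<$ we have $C(y)$, hence $A(y)$, for all $y<x$. So $A(x)$ holds. Thus $C(x)\to A(x)$ for all $x$. By the displayed equivalence $C$ holds everywhere, and therefore so does $A$.
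\end{proof}

\begin{proposition}\label{prop:germ}
If $\B_{\sT_P}$ is trivial, then $P\cong\loc^{(-)}/\Phi$ for some frame $\loc$ and some filter $\Phi$.
\end{proposition}
\begin{proof}
Since $F(I+J)$ is the union of the fibres of $F(I+J)\to F2$ over $0$ and $1$, the functor $F$ preserves finite coproducts. Let $\preceq$ be the least relation on $\Sigma$ that is reflexive, transitive, and closed under the following schemes:
\begin{itemize}
\item $\sigma\preceq\mathsf t$, $\ \sigma\sqcap\tau\preceq\sigma$ and $\sigma\sqcap\tau\preceq\tau$;
\item if $\rho\preceq\sigma$ and $\rho\preceq\tau$, then $\rho\preceq\sigma\sqcap\tau$;
\item if $\rho\sqcap\sigma\preceq\tau$, then $\rho\preceq(\sigma\Rightarrow\tau)$, and conversely;
\item $\all\,S\preceq\sigma$ and $\sigma\preceq\some\,S$ for $\sigma\in S$;
\item if $\sigma\preceq\tau$ for all $\sigma\in S$, then $\some\,S\preceq\tau$.
\end{itemize}
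Its poset reflection $\loc$ has finite meets, arbitrary joins and a Heyting implication. So $\loc$ is a frame.

We claim that, internally,
\begin{equation}\label{eq:sound}
\sigma\preceq\tau\text{ and }T(\sigma)\quad\text{imply}\quad T(\tau).
\end{equation}
Let $R\subseteq\Sigma\times\Sigma$ be the relation $\preceq$, and let $r\colon R\to\theta$ assign to a pair the stage at which it is generated. By Lemma~\ref{lem:TI} we may prove~\eqref{eq:sound} by internal induction on $r(\sigma,\tau)$.

For each of the finitely many schemes, including reflexivity and transitivity, let $R_k$ be the set of its instances whose premises lie in $R$ at stages below that of the conclusion. Taking conclusions gives a surjection $\coprod_kR_k\to R$. Since $F$ preserves surjections and finite coproducts, internally every element of $FR$ is the conclusion of an element of some $FR_k$. The premises of that instance lie in $FR$ at earlier stages, since this is a Horn property. They therefore satisfy~\eqref{eq:sound}. By~\eqref{eq:ops} each scheme is sound, so the conclusion satisfies~\eqref{eq:sound} too. This proves the claim.

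In particular, the classes of those $\sigma\in\Sigma$ for which $T(\sigma)$ holds form a filter $\Phi$ in $\loc$. Let $\alpha,\beta\colon I\to\Sigma$ represent two predicates in $P(I)$. If $\alpha\le\beta$ in $P(I)$, put
\[
p=\all\,\{\alpha(i)\Rightarrow\beta(i)\mid i\in I\}.
\]
Then $T(p)$ holds, and $p\sqcap\alpha(i)\preceq\beta(i)$ for all $i$. Conversely, suppose that some $p$ has these two properties. Then $p\sqcap\alpha(x)\preceq\beta(x)$ holds internally for all $x\in FI$, so $\alpha\le\beta$ by~\eqref{eq:sound}. Hence $P(I)$ and $\loc^I/\Phi$ are poset reflections of the same preorder on $\Sigma^I$, naturally in $I$.
\end{proof}

\subsection{The characterization}

\begin{theorem}\label{thm:barr}
For a tripos-bounded topos $\mE$, the following are equivalent:
\begin{enumerate}
\item $\B_{\mE}$ is trivial;
\item $\mE$ is a filter quotient of a Grothendieck topos;
\item $\mE$ has a Barr cover;
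\item there is a bounded surjection $\mC\to\mE$ such that $\mC$ satisfies {\rm SVC}.
\end{enumerate}
When $\mE=\sT_P$, they hold if and only if $P$ is a filter quotient of a localic tripos.
\end{theorem}
\begin{proof}
$(1\Rightarrow2)$ Let $g\colon\mE\to\sT_P$ be bounded. By Fact~\ref{fact:tripos}(3) we may replace $\sT_P$ by the image of $g$, and so assume that $g$ is a surjection. By Theorem~\ref{thm:descent} it is still bounded, and $g^*\B_{\sT_P}\cong\B_{\mE}$. As $g^*$ is conservative, $\B_{\sT_P}$ is trivial. Now apply Proposition~\ref{prop:germ} and Lemma~\ref{lem:germs}.

$(2\Rightarrow3)$ This is Lemma~\ref{lem:AC}(3).

$(3\Rightarrow4)$ A Barr cover is localic by Lemma~\ref{lem:AC}(1), and AC implies SVC.

$(4\Rightarrow1)$ Let $q\colon\mC\to\mE$ be the given surjection and let $F$ be a presentation of $\mE$. By Lemma~\ref{lem:pres}, $q^*F$ is a presentation of $\mC$. By Proposition~\ref{prop:svc}, $q^*$ inverts the monomorphism $1+1\to F2$. As $q^*$ is conservative, $\B_{\mE}$ is trivial.

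For $\mE=\sT_P$, the last condition follows from~(1) by Proposition~\ref{prop:germ}. It implies~(2) by Lemma~\ref{lem:germs}(1).
\end{proof}

\begin{remark}
Filter quotients cannot be omitted from the statement. For a non-principal ultrafilter $\Phi$ on $\mathbb N$, the tripos $(\mathscr P\mathbb N)^{(-)}/\Phi$ yields an ultrapower of $\set$. It satisfies AC but is not a Grothendieck topos.
\end{remark}

\section{Separating realizability from sheaves}\label{sec:app}

We begin with the axiom of choice itself. For triposes, its weak and strong forms turn out to coincide.

\begin{cor}\label{cor:choice}
For a tripos $P$, the following are equivalent:
\begin{enumerate}
\item $\sT_P$ satisfies {\rm AC};
\item $\sT_P$ satisfies {\rm IAC};
\item $\sT_P$ satisfies {\rm SVC};
\item $P\cong\loc^{(-)}/\Phi$ for a complete Boolean algebra $\loc$ and a filter $\Phi$.
\end{enumerate}
\end{cor}
\begin{proof}
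The implications $(1\Rightarrow2\Rightarrow3)$ hold in every topos. Assume~(3). By Theorem~\ref{thm:barr}, $P\cong\loc^{(-)}/\Phi$ for a frame $\loc$. Since $\sT_P$ is Boolean, we have $\neg\neg\,\id_{\loc}\le\id_{\loc}$ in $P(\loc)$. So there is $p\in\Phi$ with $p\wedge\neg\neg\ell\le\ell$ for all $\ell\in\loc$. Then ${\downarrow}p$ is Boolean, and we may replace $\loc$ by it. Finally, $(4\Rightarrow1)$ follows from Fact~\ref{fact:covers}(1) and Lemmas~\ref{lem:germs}(1) and~\ref{lem:AC}(2).
\end{proof}

The next result answers the first question of the introduction.

\begin{cor}\label{cor:nobase}
Let $\mE$ be tripos-bounded, and suppose that $\B_{\mE}$ is not trivial. Then:
\begin{enumerate}
\item $\mE$ has no geometric morphism to a topos satisfying {\rm SVC};
\item in the first-order language of categories, $\mE$ is not elementarily equivalent to any Grothendieck topos of any model of {\rm ZFC}.
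\end{enumerate}
\end{cor}
\begin{proof}
(1) Suppose that $\mE\to\mS$ is such a morphism, and let $W$ witness SVC in $\mS$. Let $\mC\to\mE$ be a localic surjection with $\mC$ Boolean. By Proposition~\ref{prop:bounded} the composite $\gamma\colon\mC\to\mS$ has a bound $Z$. We show that $\mC$ satisfies SVC, contradicting Theorem~\ref{thm:barr}.

Recall that $\gamma^*$ preserves well-founded relations. Indeed, let $(D,<)$ be well founded and let $A\le\gamma^*D$ be inductive. Let $V$ be the largest subobject of $D$ with $\gamma^*V\le A$, and put $V'=\{x\mid\forall y<x\;y\in V\}$. Every predecessor of an element of $\gamma^*V'$ lies in $\gamma^*V$, so $\gamma^*V'\le A$. Thus $V'\le V$, whence $V=D$ and $A=\gamma^*D$.

Given $Y$ in $\mS$, let $M$ be the object of $W$-indexed families of well-ordered subsets covering $Y$. It is well supported. The generic such family is a subobject $D\le M\times W\times Y$ that covers $M\times Y$, with a well-founded relation that linearly orders each fibre over $M\times W$. All of this is preserved by $\gamma^*$. So $Z\times\gamma^*Y$ is internally covered by a family of well-ordered subsets indexed by $Z\times\gamma^*W$. In a Boolean topos this property passes to subobjects, and it passes to quotients by comparing least preimages. Hence $Z\times\gamma^*W$ witnesses SVC in $\mC$.

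(2) By Lemma~\ref{lem:AC}(1), a topos has a Barr cover if and only if it has an internal frame $\loc$ such that $\Omega\to\loc$ is monic and epimorphisms split in the category of sheaves on $\loc$. That category can be described by $\loc$-valued partial equivalence relations and functional relations. So having a Barr cover is expressed by a first-order sentence about categories. ZFC proves this sentence for all Grothendieck toposes, and it fails in $\mE$ by Theorem~\ref{thm:barr}.
\end{proof}

The characteristic algebra also singles out the part of a topos that sheaf theory can reach.

\begin{cor}\label{cor:locus}
Every tripos-bounded topos $\mE$ has a largest subtopos that is a filter quotient of a Grothendieck topos. Every geometric morphism to $\mE$ from a Grothendieck topos, or from a topos satisfying {\rm AC}, factors through it.
\end{cor}
\begin{proof}
Take the subtopos given by the least Lawvere--Tierney topology for which $1+1\to\B_{\mE}$ is dense. A morphism $g\colon\mC\to\mE$ factors through it exactly when $g^*$ inverts this monomorphism. If $\mC$ is tripos-bounded, this means that $\B_{\mC}$ is trivial, by Theorem~\ref{thm:descent}. Subtoposes of $\mE$ and Grothendieck toposes are tripos-bounded. By Lemma~\ref{lem:AC}(1), so are toposes over $\mE$ that satisfy AC. Now apply Theorem~\ref{thm:barr}.
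\end{proof}

\begin{example}[Realizability toposes]\label{ex:RT}
Let $\mathbb A$ be a partial combinatory algebra with more than one element. The characteristic algebra of $\RT(\mathbb A)$ is $\nabla2$. Its two points have the same realizers, so every morphism $\nabla2\to1+1$ is constant. Hence $\nabla2$ is not decidable, and in particular it is not trivial. Thus Barr's theorem fails for $\RT(\mathbb A)$. By Corollary~\ref{cor:decidable}, $\RT(\mathbb A)$ has no geometric morphism to any Boolean topos.

In the effective topos, $1+1\to\nabla2$ is dense exactly for the topologies above $\neg\neg$~\cite{Hyl,LvO}. So for $\Eff$ the subtopos of Corollary~\ref{cor:locus} is $\set$.
\end{example}

\begin{example}[Abstract presheaf toposes]
Maietti and Trotta~\cite{MT} prove that the full existential completion $P^\exists$ of a tripos $P$ is a tripos, and that there is a geometric embedding $\sT_P\hookrightarrow\sT_{P^\exists}$. We claim that $\sT_{P^\exists}$ has a Barr cover if and only if $P$ is a filter quotient of a localic tripos.

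If the characteristic algebra of $\sT_{P^\exists}$ is trivial, so is that of its subtopos $\sT_P$. Conversely, assume that $\B_{\sT_P}$ is trivial. A predicate in $P^\exists(2)$ is a function $f\colon J\to2$ together with some $\alpha\in P(J)$. It is true when $P_s(\alpha)$ is true for some section $s$ of $f$. If it is true at both points, we get a section $s$ such that $P_s(\alpha)$ is true at both points, and hence true. The claim now follows from Theorem~\ref{thm:barr}.

For every other tripos, Corollary~\ref{cor:nobase} shows that the abstract presheaf topos $\sT_{P^\exists}$ is not a topos of presheaves, or of sheaves, over any base satisfying SVC.
\end{example}

\begin{example}[Classical realizability toposes]
For the Boolean tripos of a classical realizability structure~\cite{Str13}, the characteristic algebra is $\gimel2$. Whenever $\gimel2$ is not trivial, SVC fails in the topos, and so does IAC. This applies to Krivine's model of threads~\cite{Kri12} and to Streicher's topos built from coherence spaces~\cite{Str17}, although both models validate dependent choice.

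Geoffroy~\cite{Geo} shows that every Boolean algebra with at least two elements is elementarily equivalent to the algebra $\gimel2$ of some realizability model. Passing to a slice if necessary, we get for every $n\ge1$ a non-degenerate Boolean tripos-bounded topos $\mK_n$ whose characteristic algebra has internally exactly $2^n$ elements. Inverse image functors preserve this property. By Theorem~\ref{thm:descent}, for $m\neq n$ no non-degenerate topos is bounded over both $\mK_m$ and $\mK_n$. In particular there is no geometric morphism between them.
\end{example}

\paragraph{Graphical summary}
For a tripos-bounded topos $\mE$ we have obtained the following implications.
\[
\begin{tikzcd}[column sep=small]
& \text{filter quotient of a Grothendieck topos} \arrow[d,Leftrightarrow] & \\
\text{base with SVC} \arrow[r,Rightarrow] \arrow[d,Rightarrow]
& \B_{\mE}\text{ trivial} \arrow[r,Leftrightarrow] \arrow[d,Rightarrow]
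& \text{Barr cover}\\
\text{Boolean base} \arrow[r,Rightarrow] & \B_{\mE}\text{ decidable} &
\end{tikzcd}
\]

\section{Conclusion}\label{sec:concl}

Localic and realizability toposes come from one construction and, by~\cite{MT}, admit the same kind of sheafification. We have shown that what separates them is a single internal Boolean algebra. It is determined by the topos and defined over every base of the topos, and it is trivial exactly when Barr's theorem holds.

Two remarks on related work delimit these results. First, Corollary~\ref{cor:choice} concerns choice for all objects of the topos, including the constant objects and their quotients. A classical realizability model also contains an extensional model of ZF. Krivine~\cite{Kri21} realizes the axiom of choice for that extensional part, working with a four-element $\gimel2$. Our result shows that such an interpretation can never extend to the whole topos. It does not address the comparison between the extensional models and symmetric extensions proposed by Karagila~\cite{Kar}.

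Second, Frey and Streicher~\cite{FS}, extending a question of Hyland, Johnstone and Pitts, ask whether a tripos is determined by its topos. Corollary~\ref{cor:finite} proves this for the restriction of the tripos to finite sets. Our argument colours finite subsets only, and it makes no claim about infinite sets.

It would be interesting to know whether $\B_{\mE}$ is definable in the first-order language of categories, as its triviality is. Another natural problem is to find a condition that is both necessary and sufficient for a tripos-bounded topos to have a Boolean base.

\end{document}
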